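\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\title[Undistortion by counting records]{An elementary proof that nonorientable mapping class groups are undistorted in those of the orientation double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katayama and Kuno proved that lifting from a nonorientable surface $N$ to its orientation double cover $S$ embeds $\Mod(N)$ quasi-isometrically in $\Mod(S)$, unless $N$ is the Klein bottle.
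Their argument depends on the semihyperbolicity of $\Mod(S)$, and through it on Masur--Minsky theory.
We give a short direct proof for all these surfaces, with any number of punctures and boundary components.
It counts the times at which an arc cuts off a larger corner of a triangle than it has before.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Write $N=N_{g,p}^{b}$ for the compact connected nonorientable surface having genus $g$, $p$ punctures and $b$ boundary components, and $S_{g,p}^{b}$ for its orientable counterpart.
Punctures are regarded as marked interior points, and the indices $p$ and $b$ are omitted when they vanish.
For a surface $F$ of either kind, a \emph{homeomorphism} of $F$ is always required to preserve the set of punctures, to fix $\partial F$ pointwise, and to preserve the orientation if there is one.
The isotopy classes of homeomorphisms form the \emph{mapping class group} $\Mod(F)$.
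This group is finitely generated, and $\|\cdot\|$ denotes a word length on it.
The notation $u\lesssim v$ means that $u\leq Kv+K$, where the constant $K$ depends only on the surface and on choices fixed in advance.
An injective homomorphism $\iota$ between finitely generated groups is a quasi-isometric embedding exactly when $\|h\|\lesssim\|\iota(h)\|$, and its image is then called \emph{undistorted}.

For orientable surfaces, subsurfaces give undistorted subgroups by Masur--Minsky~\cite{MM2}, and Disarlo--Parlier~\cite{DP} reproved this by elementary arguments with flips of triangulations.
Coverings of orientable orbifolds give undistorted subgroups by Rafi--Schleimer~\cite{RS}, who use subsurface projections and Teichm\"uller geodesics.

Now let $j\colon S=S_{g-1,2p}^{2b}\to N$ be the orientation double covering.
Each homeomorphism of $N$ has exactly one orientation-preserving lift, which defines a homomorphism $\iota\colon\Mod(N)\to\Mod(S)$.
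It is injective for $N\neq N_2$, by the work of Birman--Chillingworth~\cite{BC}, Szepietowski~\cite{Sz} and Gon\c{c}alves--Guaschi--Maldonado~\cite{GGM}.
Our purpose is to give a new proof of the following result.

\begin{theorem}[{Katayama--Kuno~\cite[Theorem 1.1]{KK}}]\label{main}
If $(g,p,b)\neq(2,0,0)$, then $\iota\colon\Mod(N_{g,p}^{b})\to\Mod(S_{g-1,2p}^{2b})$ is a quasi-isometric embedding.
\end{theorem}

Katayama and Kuno deduce this from the quasi-convexity of centralizers in semihyperbolic groups.
The difficulty then lies in the semihyperbolicity of extended mapping class groups, due to Durham--Minsky--Sisto~\cite{DMS} and Haettel--Hoda--Petyt~\cite{HHP}.
Both of those papers rely on hierarchical hyperbolicity, and so on the theory of curve complexes developed in \cite{MM1,MM2}.

The proof below needs only standard facts about geodesics on hyperbolic surfaces and the Alexander method.
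To an oriented arc $a$ and a triangulation $T$ we attach a number $r(a,T)$, the number of \emph{records}, and check three things:
\begin{enumerate}
\item $r(a,T)+1$ flips suffice to introduce $a$ into $T$;
\item $r(a,T)$ is at most linear in the number of flips needed to do so;
\item $r(a,T)$ does not decrease when $a$ and $T$ are lifted to a cover.
\end{enumerate}
Applying (1) on $N$ and (2) on $S$ gives the theorem when $p+b\geq1$.
The closed case follows by adding a puncture.
We do not recover the further result of \cite{KK} that $\Mod(N)$ is semihyperbolic.

Two of the ideas are borrowed.
The flips in (1) are those of Mosher's combing procedure~\cite{Mo88,Mo95}; see also Hatcher~\cite{Hat}.
Mosher builds an automatic structure from this procedure, so a linear bound on its length is close to what is already in \cite{Mo95}.
What we add is the count by records, which makes (3) evident and gives (2) a short proof.
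For closed surfaces, we place the puncture away from all closed geodesics, as Rafi--Schleimer~\cite[Section 2 of the arXiv version]{RS} do for curve complexes, following Harer~\cite{Har}.
This step is an equivariant relative of Mosher's quasi-isometric section~\cite{Mo96}.

Section~\ref{Preliminaries} collects the background on graphs and triangulations.
Section~\ref{Records} establishes (1) and (2), and Section~\ref{Lifting} contains (3) and the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{Preliminaries}

In this section and the next, $F$ is an orientable or nonorientable surface with at least one puncture or boundary component, and its Euler characteristic is negative once the punctures are removed.
Let $V$ consist of the punctures and one point on each boundary component.

\begin{definition}
A \emph{cellular graph} is a finite graph $G\subset F$ containing $V\cup\partial F$ whose complementary regions are open discs.
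Its vertices are the points of $V$ and the points of valence other than two.
We require every vertex on $\partial F$ to lie in $V$.
\end{definition}

A cellular graph with at most $K$ edges presents $F$ as a gluing of polygons with at most $2K$ sides in total.
Hence there are finitely many such graphs up to homeomorphisms of $F$.
Moreover, the group $\Stab(G)\leq\Mod(F)$ of classes of homeomorphisms preserving $G$ is finite, because a homeomorphism preserving each directed side of each polygon is isotopic to the identity by the Alexander trick.
These two facts give the following form of the \v{S}varc--Milnor lemma.

\begin{lemma}\label{chain}
Fix a cellular graph $G$ and a number $K$.
Let $\varphi$ be a homeomorphism of $F$, and let $G=G_0,G_1,\dots,G_n=\varphi(G)$ be cellular graphs such that each $G_{i-1}\cup G_i$ is a cellular graph with at most $K$ edges.
Then $\|\varphi\|\lesssim n$.
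\end{lemma}

\begin{proof}[Proof of Lemma~\ref{chain}]
Since $\Stab(G)$ is finite, we may assume $n\geq1$.
Fix one representative of each homeomorphism class of cellular graphs, with $G$ among them.
Write $G_i=\varphi_i(R_i)$, where $R_i$ is a representative, $\varphi_0=\mathrm{id}$ and $\varphi_n=\varphi$.
The pair $(G_{i-1},G_i)$ consists of two subgraphs of a cellular graph with at most $K$ edges, so it lies in one of finitely many homeomorphism classes of pairs.
Its class determines $R_{i-1}$, $R_i$ and the finite double coset $\Stab(R_{i-1})\,\varphi_{i-1}^{-1}\varphi_i\,\Stab(R_i)$.
Thus the $n$ mapping classes $\varphi_{i-1}^{-1}\varphi_i$ belong to a fixed finite set, and their product is $\varphi$.
\end{proof}

Give $F-V$ a complete hyperbolic metric of finite area with geodesic boundary.

\begin{definition}
An \emph{arc} is a simple bi-infinite geodesic in the interior of $F-V$ with both ends at $V$.
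A \emph{triangulation} is a set of disjoint arcs cutting $F-V$ into ideal triangles.
If an arc of a triangulation borders two distinct triangles, these form a quadrilateral, and a \emph{flip} replaces the arc by the other diagonal.
We write $d(T,U)$ for the least number of flips leading from $T$ to $U$.
\end{definition}

The interiors of triangles and quadrilaterals are embedded in $F$, but their sides may be glued together.
We always speak of sides and corners as they are before gluing.
An arc crosses a triangulation finitely many times, and Lemma~\ref{combing} below shows that $d$ is finite.
The group $\Mod(F)$ acts on triangulations by straightening images to geodesics.
This action preserves $d$, and $h(T)$ is the actual image of $T$ under a suitable representative of $h$.
Together with $V\cup\partial F$, a triangulation is a cellular graph, and so is the union of two triangulations related by a flip.
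Consequently, for a fixed $T$,
\begin{equation}\label{orbit}
\|h\|\lesssim d(T,h(T))\lesssim\|h\|\qquad(h\in\Mod(F)).
\end{equation}
The first estimate is Lemma~\ref{chain}, and the second is the triangle inequality.

\section{Records control the number of flips}\label{Records}

Fix an oriented arc $a$.
A triangulation $T$ not containing $a$ cuts it into \emph{pieces}, which we number consecutively along $a$.
The words \emph{earlier} and \emph{later} always refer to this order.
Every piece except the first and the last joins two sides of a triangle, and so cuts off one of its corners.

\begin{definition}
The \emph{list} of a corner is the sequence of pieces cutting it off, arranged from the one farthest from the corner to the one nearest to it.
An entry of a list is a \emph{record} if it is earlier than all entries to its left.
Let $r(a,T)$ be the total number of records in the lists of $T$.
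If $a\in T$, all lists are empty.
\end{definition}

For example, the records of the list $9,7,8,3,5$ are $9$, $7$ and $3$.
A piece is a record exactly when it cuts off more of its corner than any earlier piece did.

We first describe what a flip does to the lists.
Let $T'$ be obtained from $T$ by replacing the diagonal $AC$ of a quadrilateral $Q=ABCD$ with $BD$.
If $a$ belongs to $T$ or $T'$, all lists of both are empty, so suppose that it does not.
The lists outside $Q$ do not change.
Call the components of $a\cap\mathrm{Int}\,Q$ \emph{strands}.
A strand has at most one piece in each triangle, so we may regard the lists inside $Q$ as lists of strands.

If $a$ begins in $Q$, let $\sigma$ be its first strand, and if $a$ ends in $Q$, let $\tau$ be its last strand.
Each of these joins a corner of $Q$ to a side not adjacent to that corner.
Every other strand cuts off a corner of $Q$ or joins two opposite sides.
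The strands are disjoint.
After exchanging $A$ with $C$ or $B$ with $D$, or both, we may therefore assume that $\sigma$, if it exists, ends on $DA$, and that all strands between opposite sides join $BC$ to $DA$.
Let $\cM$ be the sequence of the latter strands, ordered from $AB$ towards $CD$, and let $\overline{\cM}$ be its reverse.
Let $\cA,\cB,\cC,\cD$ be the sequences of strands cutting off the corners $A,B,C,D$ of $Q$, farthest first.
With $\tau$ omitted, the lists inside $Q$ are the following concatenations:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ll|ll}
T & ABC\colon & \cA,\quad \cB,\quad \cM\,\cC & ACD\colon & \cC,\quad \cD,\quad \overline{\cM}\,[\sigma]\,\cA\\ \hline
T' & ABD\colon & \cA,\quad \cB,\quad \cM\,[\sigma]\,\cD & BCD\colon & \cC,\quad \cD,\quad \overline{\cM}\,\cB
\end{array}
\end{equation}
Here $\sigma$ is present in the upper row if it starts at $B$, and in the lower row if it starts at $C$.
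The omitted strand $\tau$ occurs in at most one list of each row.
As it is the latest strand, it is a record only if it heads its list, and it has no effect on which other entries are records.

Both lemmas of this section come from this table.

\begin{lemma}\label{combing}
A triangulation containing $a$ can be reached from $T$ by at most $r(a,T)+1$ flips, each of which removes an arc crossing $a$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{combing}]
Suppose $a\notin T$.
The first piece of $a$ runs from a corner $B$ of a triangle $ABC$ to the side $AC$.
This side is not glued to another side of the same triangle, say $AB$.
Indeed, the first piece separates $AB$ from $BC$ and from $C$, so a piece entering through $AB$ must leave through $AC$.
With such a gluing, $a$ would therefore cross $AC$ infinitely often.
Hence $AC$ can be flipped, giving a triangulation $T'$.

Let $r_0(T)\leq r(a,T)$ be the number of records outside the triangle containing the first piece of $a$.
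It is enough to show that either $a\in T'$ or $r_0(T')<r_0(T)$.
Suppose $a\notin T'$, and use the notation of \eqref{table}.
The strand $\sigma$ crosses $AC$, so it runs from $B$ to $DA$.
The first piece thus lies in $ABC$ before the flip and in $ABD$ after it, and we have to compare $ACD$ with $BCD$.

No strand crosses $\sigma$.
Hence $\cB$ is empty, and $\tau$ cannot join $BC$ or $CD$ to $A$, so that $\tau$ is in no list of $BCD$.
The lists of $BCD$ are therefore exactly $\cC$, $\cD$ and $\overline{\cM}$.
By \eqref{table}, their records are records of the corresponding lists of $ACD$, and $ACD$ has the further record $\sigma$.
\end{proof}

Applying Lemma~\ref{combing} to the arcs of a triangulation $U$ one after another shows that $d(T,U)<\infty$.

A flip copies the records of $\cD$ into another list, so it can increase $r(a,T)$ by a large amount.
To prove that the growth is nevertheless linear, we use a count in which copies are not counted twice.

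\begin{lemma}\label{linear}
If $a$ belongs to the triangulation $U$, then
\[
r(a,T)\leq 3t\,\bigl(3d(T,U)+1\bigr),
\]
where $t$ is the number of triangles of $T$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{linear}]
A \emph{step} of a list is a pair $(s,s')$ of consecutive records in it.
Its \emph{type} is the homotopy class in $F-V$ of a path from $s$ to $s'$ inside their triangle, where the endpoints are allowed to slide along $a$.
For a pair of strands in $Q$, any path between them in the disc $\mathrm{Int}\,Q$ gives the same type, so the type does not depend on the diagonal.
Let $m_\gamma(L)$ be the number of steps of type $\gamma$ in a list $L$, and put
\[
\Phi(T)=\sum_{\gamma}\max\{m_\gamma(L)\mid L\text{ is a list of }T\}.
\]
Each of the $3t$ lists has at most $\Phi(T)$ steps, so $r(a,T)\leq3t(\Phi(T)+1)$.
Since $\Phi(U)=0$, it suffices to prove that $\Phi(T')\leq\Phi(T)+3$ for every flip as in \eqref{table}.

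Call a step of a list of $T'$ \emph{exceptional} if it involves $\tau$, or if its first member belongs to $\cM$ and its second does not.
There are at most three exceptional steps in all.
The desired inequality therefore follows from this assertion:
\begin{quote}
In each list of $T'$, the non-exceptional steps of any one type are all steps of a single list of $T$.
\end{quote}
By \eqref{table}, only the lists $\cM[\sigma]\cD$ and $\overline{\cM}\cB$ need attention.
We treat the first; the argument for the second is the same.
No record follows $\sigma$, so a non-exceptional step lies either within $\cM$ or within $\cD$.
Those within $\cM$ are steps of the list $\cM\cC$ of $T$.
Those within $\cD$ are steps of the list $\cD$ of $T$, because the records of $\cD$ that are earlier than all of $\cM[\sigma]$ form a final portion of the sequence of records of $\cD$.
It remains to show that no type occurs in both parts.

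Suppose that a step $(s_1,s_2)$ within $\cM$ and a step $(s_3,s_4)$ within $\cD$ have the same type.
Here $s_1>s_2>s_3>s_4$ denote the numbers, with respect to $T'$, of the four pieces in $ABD$.
Pass to the universal cover of $F-V$.
Equality of types gives lifts $\alpha,\beta$ of $a$ and lifts $\Delta,\Delta'$ of $ABD$ such that
\begin{itemize}
\item $\Delta$ contains piece $s_3$ of $\alpha$ and piece $s_4$ of $\beta$;
\item $\Delta'$ contains piece $s_1$ of $\alpha$ and piece $s_2$ of $\beta$.
\end{itemize}
Both geodesics travel from $\Delta$ to $\Delta'$, and on the way they cross exactly the edges separating these triangles, in the same order.
Put $\ell=s_3-s_4>0$.
Then, for $s_3\leq i\leq s_1$, piece $i$ of $\alpha$ and piece $i-\ell$ of $\beta$ enter and leave the same triangle through the same sides.
For $i=s_3$ and $i=s_1$, this also uses the fact that the two pieces cut off the same corner.

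Now take the earliest strand of $\cM$, and let $i$ be the number of its piece in $ABD$.
Since $s_3$ is a record, $s_3<i\leq s_2<s_1$.
The strand consists of piece $i$ and one of the pieces $i\pm1$, and the preceding paragraph applies to both.
Hence piece $i-\ell$ also lies on a strand joining $BC$ to $DA$.
This is an earlier strand of $\cM$, a contradiction.
\end{proof}

\section{Lifting to the double cover does not distort}\label{Lifting}

We begin with a surface $N$ satisfying the assumptions of Section~\ref{Preliminaries}.
Equip $S$ with the set $j^{-1}(V)$ and the lifted metric.
Each triangulation $T$ of $N$ lifts to a triangulation $\widetilde{T}$ of $S$.
The interior of a quadrilateral has two disjoint lifts, so a flip in $N$ lifts to two flips in $S$.

\begin{proposition}\label{flipcover}
Let $T$ and $U$ be triangulations of $N$, each with $t$ triangles and $e$ arcs.
Then $d(T,U)\leq(1+50t)^{e}\,d(\widetilde{T},\widetilde{U})$.
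\end{proposition}

\begin{proof}[Proof of Proposition~\ref{flipcover}]
Assume $T\neq U$, and put $n=d(\widetilde{T},\widetilde{U})\geq1$.
Orient an arc $a\in U-T$, and choose a lift $\tilde{a}\in\widetilde{U}$.
The covering $j$ matches the pieces of $\tilde{a}$ with those of $a$, in order, and sends each list of $\widetilde{T}$ to a subsequence of a list of $T$.
A record remains a record in any subsequence containing it, so $r(a,T)\leq r(\tilde{a},\widetilde{T})$.
By Lemma~\ref{linear} on $S$,
\[
r(a,T)+1\leq 6t(3n+1)+1\leq25tn.
\]
By Lemma~\ref{combing} on $N$, at most $25tn$ flips lead from $T$ to a triangulation $T_1$ containing $a$ and all of $T\cap U$.
Lifting these flips gives $d(\widetilde{T}_1,\widetilde{U})\leq(1+50t)n$.
Repeat with $T_1$ in place of $T$.
We reach $U$ in at most $e$ rounds, using at most
\[
25tn\sum_{k=0}^{e-1}(1+50t)^k\leq(1+50t)^e\,n
\]
flips.
\end{proof}

For closed surfaces we recall some standard facts; see \cite[Chapters 1 and 2]{FM}.
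On a closed hyperbolic surface, distinct simple closed geodesics realize their geometric intersection number.
A finite set of simple closed geodesics \emph{fills} if its complementary regions are discs, which are then convex polygons.
Such sets exist.
Filling is equivalent to crossing every closed geodesic, so it is preserved by mapping classes.
Finally, a filling set on the orientable surface $S$ has finite stabilizer in $\Mod(S)$.
Indeed, only finitely many isotopy classes of curves have a given intersection number with it, and by the Alexander method the images of a suitable finite set of curves determine a mapping class up to finitely many possibilities.

\begin{proof}[Proof of Theorem~\ref{main}]
The groups $\Mod(N_1)$, $\Mod(N_{1,1})$ and $\Mod(N_1^1)$ are finite \cite{Ep,Ko}, and $N_2$ is excluded.
So we may assume that $N$, with its punctures removed, has negative Euler characteristic.

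\smallskip
\noindent\emph{Case 1: $p+b\geq1$.}
Fix a triangulation $T$ of $N$.
The lift of $h(T)$ is $\iota(h)(\widetilde{T})$, so \eqref{orbit} and Proposition~\ref{flipcover} give
\[
\|h\|\lesssim d(T,h(T))\lesssim d(\widetilde{T},\iota(h)(\widetilde{T}))\lesssim\|\iota(h)\|.
\]

\smallskip
\noindent\emph{Case 2: $p=b=0$ and $g\geq3$.}
Fix a hyperbolic metric on $N$ and lift it to $S$.
There are only countably many closed geodesics, so some point $x\in N$ lies on none of them.
Let $N^*$ be $N$ with the puncture $x$, let $S^*$ be $S$ with the two punctures $j^{-1}(x)$, and let $\iota^*\colon\Mod(N^*)\to\Mod(S^*)$ be the lifting homomorphism.
Fix a filling set $\mu$ on $N$, with preimage $\tilde{\mu}$ on $S$.
The stabilizer $\Stab(\mu)\leq\Mod(N)$ is finite, because $\iota$ embeds it in the stabilizer of $\tilde{\mu}$.

For $f\in\Mod(S)$, let $\Gamma_f$ be the union of the geodesics representing $f(\tilde{\mu})$.
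Each of the two punctures lies inside a complementary polygon.
Join it to a corner of that polygon by a geodesic segment within the polygon.
This enlarges $\Gamma_f$ to a cellular graph $G_f$ on $S^*$.
In the same way, each $h\in\Mod(N)$ gives a cellular graph $H_h$ on $N^*$, made of the geodesics representing $h(\mu)$ and one segment from $x$.
We choose the segments so that
\[
G_{\iota(h)}=j^{-1}(H_h).
\]

We claim that if $f'=fs$, where $s$ or $s^{-1}$ is one of the fixed generators of $\Mod(S)$, then $G_f\cup G_{f'}$ is a cellular graph with a bounded number of edges.
The intersection numbers among the geodesics of $\Gamma=\Gamma_f\cup\Gamma_{f'}$ are those among the curves of $\tilde{\mu}\cup s(\tilde{\mu})$, so $\Gamma$ has a bounded number of edges.
Each of the four added segments lies in a convex polygon of $\Gamma_f$ or of $\Gamma_{f'}$, so its interior meets each open edge of $\Gamma$ at most once.
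Thus $\Gamma$ cuts these segments into a bounded number of open subsegments.
Each of them lies in a convex polygon of $\Gamma$, so any two have empty or connected intersection.
This bounds the number of edges of $G_f\cup G_{f'}$.
The union is connected and contains $G_f$, so it is cellular, and the claim holds.

In particular, the graphs $H_h$ have a bounded number of edges, and fall into finitely many homeomorphism classes.
Hence there is a finite set $E\subset\Mod(N)$ with the following property: for every $h\in\Mod(N)$, there are $k\in E$ and a homeomorphism $\varphi$ of $N^*$ with $\varphi(H_k)=H_h$.
We finish by checking that
\begin{equation}\label{closed}
\|h\|\lesssim\|\varphi\|\lesssim\|\iota^*(\varphi)\|\lesssim\|\iota(h)\|,
\end{equation}
where the middle two lengths are measured in $\Mod(N^*)$ and $\Mod(S^*)$.

The closed geodesics in $H_h$ can be recovered topologically: delete the edge at $x$, and continue along the opposite edge at every vertex.
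Therefore the image $\bar{\varphi}$ of $\varphi$ under the forgetful homomorphism $\Mod(N^*)\to\Mod(N)$ takes $k(\mu)$ to $h(\mu)$.
So $h\in\bar{\varphi}\,E\,\Stab(\mu)$, which gives the first estimate in \eqref{closed}.
The second is Case~1 for $N^*$.

For the third, take a shortest path $\iota(k)=f_0,f_1,\dots,f_n=\iota(h)$ in the Cayley graph of $\Mod(S)$, so that $n\lesssim\|\iota(h)\|$.
The orientation-preserving lift of $\varphi$ carries $G_{f_0}$ to $G_{f_n}$, and $G_{f_0}$ is one of finitely many fixed graphs.
By the claim, Lemma~\ref{chain} applies to $G_{f_0},\dots,G_{f_n}$ and gives $\|\iota^*(\varphi)\|\lesssim n$.
This proves \eqref{closed}, and with it the theorem.
\end{proof}

\end{document}
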